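\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Steady-state limit laws for the power-of-$d$ model\\ in many-server heavy traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ exponential servers at load $1-\beta n^{-\alpha}$, where each customer joins the shortest of $d$ sampled queues. For every $\alpha\in(0,1)$ and every sequence $d=d(n)\geq2$, we identify the limit laws of the steady-state number of customers. One explicit ratio decides whether the fluctuations around the mean-field equilibrium are Gaussian. When they are not, six families of limits occur. These include a law with density proportional to $\mu^t/\Gamma(t)$ and the Halfin-Whitt law of the $M/M/n$ queue. In the Halfin-Whitt regime, it follows that the mean wait is $O(n^{-1/2})$ if and only if $\liminf d/(\sqrt n\log n)>1/(2\beta)$. The proof expands the generator on a Lyapunov function built from the fluid model, as in Braverman's analysis of Join the Shortest Queue. The error terms are controlled, uniformly in $d$, by the positive association of the stationary distribution.
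\end{abstract}

\section{Introduction.}
Customers arrive to $n$ servers in a Poisson stream of rate $n\lambda$, with $\lambda<1$. Every server has its own unlimited queue, and service times are independent exponentials with mean one. An arriving customer samples $d\geq 2$ servers uniformly with replacement and joins a shortest sampled queue. This is the power-of-$d$, or supermarket, model. Let $Q_i$ be the steady-state number of servers holding at least $i$ customers, and let $N=\sum_{i\geq1}Q_i$. For fixed $\lambda$ and $d$, it is classical \cite{VDK,Mitz} that $Q_i/n$ converges to
\begin{align}
\pi_i=\lambda^{g_i},\qquad g_i=1+d+\cdots+d^{i-1}. \label{eq:pi}
\end{align}
We are interested in the many-server heavy-traffic regime
\begin{align}
\lambda=1-\varepsilon,\qquad \varepsilon=\beta n^{-\alpha},\qquad \alpha\in(0,1),\quad\beta>0, \label{eq:regime}
\end{align}
with $d=d(n)$ arbitrary. The cases $\alpha<1/2$, $\alpha=1/2$ and $\alpha>1/2$ are the sub-Halfin-Whitt, Halfin-Whitt and super-Halfin-Whitt regimes. The steady state has been described on parts of this parameter range, mostly through concentration bounds. The problem of finding its limiting distribution across the range has been open.

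We solve this problem. Let $k$ be the least positive integer with $\varepsilon d^k\geq1$. Roughly speaking, a typical queue has length $k$. The count $N$ is asymptotically Gaussian unless the queues of length $k+1$ are few and yet contribute to its fluctuations. In that case the limit belongs to one of six families, three with $k=1$ and three with $k\geq2$.

The method comes from Braverman's steady-state analysis \cite{Brav} of Join the Shortest Queue (JSQ). There, a performance measure is integrated along the fluid trajectory, the generator of the Markov chain is expanded on the resulting Lyapunov function, and the terms involving the other coordinates are removed because they have a favorable sign. We carry out the same steps with the linearized fluid model. The remainder again has a sign, by convexity of $x^d$.

The difficulty is that the curvature of $x^d$ is of order $d^2$, so derivative bounds alone are too weak. We use instead the fact that the stationary distribution is associated. For all $n$, $d$ and $\lambda$, this turns the equations for $m_i=\E Q_i/n$ into the closed pair of inequalities
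\begin{align}
\lambda m_i^d\ \leq\ m_{i+1}\ \leq\ \lambda\Big(m_i+\frac{3g_i}{n\,m_{i+1}}\Big)^d. \label{eq:closed}
\end{align}

\subsection{Literature review and contributions.}
For fixed $\lambda$ and $d$, Graham \cite{Graham} proved a central limit theorem in equilibrium. In heavy traffic, Ying \cite{Ying} bounded the mean-field error for $d=2$ and small $\alpha$. Brightwell, Fairthorne and Luczak \cite{BFL} took $d=\lfloor n^\gamma\rfloor$, with $\alpha/\gamma$ not an integer and $2\alpha<1+\gamma(k-1)$. They showed that almost all queues have length $k$ and none is longer. Varma, Castro and Maguluri \cite{VCM} proved high-probability bounds on the $Q_i$ for $\alpha<1/2$ and a wide range of $d$. Liu and Ying \cite{LY1,LY2} proved, with finite buffers, that waiting vanishes once $d$ exceeds $n^\alpha$ by a polylogarithmic factor. These heavy-traffic results give bounds and not limit laws.

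Fluctuations are better understood over finite time intervals. Eschenfeldt and Gamarnik \cite{EG} found the Halfin-Whitt diffusion limit of JSQ. Mukherjee et al.\ \cite{MBLW} showed that the power-of-$d$ model shares it when $d/(\sqrt n\log n)\to\infty$. Bhamidi, Budhiraja and Dewaskar \cite{BBD} obtained process limits on the scale $\sqrt n$ for growing $d$, including a reflected limit whose barrier is shifted by $(\log d)/d$. In most of our regimes the stationary fluctuations are much larger than $\sqrt n$, so they cannot be recovered from those results by interchanging limits.

For JSQ itself, the stationary limit is due to \cite{Brav} when $\alpha=1/2$. Zhao, Banerjee and Mukherjee \cite{ZBM} found a Gamma limit when $1/2<\alpha<1$. Recently, You \cite{You} derived stationary limits for classes of policies that favor idle servers, among them JSQ, Join the Idle Queue and idle-first sampling. Some of our statements for $k=1$ may overlap with that work. Kalimulina \cite{Kal} obtains a non-Gaussian limit for fixed $d$ at a critical load heavier than \eqref{eq:regime}. To our knowledge, the classification for arbitrary $d(n)$ is new, as are the criterion for a Gaussian limit and the non-Gaussian limits with $k\geq2$.

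Lyapunov functions obtained by integrating along fluid paths appear in Stolyar \cite{Stol}, and their use in Stein's method for mean-field models is developed in \cite{Ying,Gast}. The correlation inequality we need is due to Harris \cite{Harris}, and the monotonicity in $d$ to Turner \cite{Turner}. The separation into a slow and a fast equation in Section~\ref{sec:nongauss} is a stationary form of stochastic averaging \cite{Kurtz}.

\subsection{Notation.}
Limits are taken as $n\to\infty$, and estimates are asserted for large $n$. Positive constants $c$ and $C$ may depend on $\alpha$, $\beta$, the sequence $d(n)$ and any fixed test function, but not on $n$. We write $x\asymp y$ if $c\leq x/y\leq C$, and $x\sim y$ if $x/y\to1$. The symbol $\Rightarrow$ denotes convergence in distribution, $\|\cdot\|$ the supremum norm, and $\|\cdot\|_2$ the $L^2$ norm. Finally, $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

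Section~\ref{sec:main} states the results. Section~\ref{sec:tight} proves the moment bounds. Section~\ref{sec:lyap} constructs the Lyapunov function and proves the Gaussian limit, and Section~\ref{sec:nongauss} proves the other limits.

\section{Model and main results.}\label{sec:main}
The state $Q=(Q_i)_{i\geq1}$ is a nonincreasing sequence in $\{0,\ldots,n\}$ with finitely many nonzero terms. Set $Q_0=n$ and
\begin{align*}
X_i=Q_i/n,\qquad Z_i=n\lambda X_i^d,\qquad T_i=\sum_{j\geq i}Q_j .
\end{align*}
The coordinate $Q_i$ rises by one at rate $Z_{i-1}-Z_i$ and falls by one at rate $Q_i-Q_{i+1}$. Hence $T_i$ rises at rate $Z_{i-1}$ and falls at rate $Q_i$. We write $G$ for the generator. Expectations refer to the stationary distribution, which exists by Lemma~\ref{lem:basic} below.

Recall \eqref{eq:pi} and $k=\min\{j\geq1:\varepsilon d^j\geq1\}$. The centerings are
\begin{align*}
N^*=n\sum_{i\geq1}\pi_i,\qquad N_k^*=n\sum_{i=1}^k\pi_i,
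\end{align*}
and the scales are defined by
\begin{align*}
&v=\sum_{i\geq1}g_i\pi_i, && \sigma^2=n\,\frac{v^2+1}{v+1}, && \ell^2=nd^{k-1},\\
&\mu=\frac{n\pi_{k+1}}{d^k}, && \Lambda=\max\{1,\log(1/\mu)\}, && w=\frac{d^k}{\Lambda}.
\end{align*}
One of the limits involves the JSQ diffusion, about which we use the following facts.

\begin{theorem}[\cite{EG,Brav}]\label{thm:jsq}
Fix $b>0$. Let $B$ be a standard Brownian motion independent of $Y(0)\in(-\infty,0]\times[0,\infty)$. The system
\begin{align}
Y_1(t)&=Y_1(0)+\sqrt2B(t)+\int_0^t\big(Y_2(s)-Y_1(s)-b\big)ds-U(t),\notag\\
Y_2(t)&=Y_2(0)+U(t)-\int_0^tY_2(s)\,ds \label{eq:jsq}
\end{align}
has a unique solution in which $Y_1\leq0$, and $U$ is nondecreasing, starts at zero and increases only when $Y_1=0$. The process $Y$ has a unique stationary distribution.
\end{theorem}

Let $(Y_1^{(b)},Y_2^{(b)})$ have that distribution. Our main results are the next two theorems.

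\begin{theorem}\label{thm:gauss}
If $w/\sigma\to0$, then $(N-N^*)/\sigma$ converges in distribution to a standard normal.
\end{theorem}

\begin{theorem}\label{thm:nongauss}
Suppose that $k$ is constant, $\mu\to\mu_\infty\in[0,\infty)$ and $\ell/w\to b\in[0,\infty)$. Then $\Prob(Q_{k+2}=0)\to1$, and the following hold.
\begin{enumerate}[(i)]
\item If $\mu_\infty>0$, then $(N-N_k^*)/d^k$ and $Q_{k+1}/d^k$ both converge to the law on $(0,\infty)$ with density proportional to
\begin{align*}
\frac{\mu_\infty^t}{\Gamma(t)}\quad\text{if }k=1,\qquad\qquad \Big(\frac{e\mu_\infty}{t}\Big)^t\quad\text{if }k\geq2 .
\end{align*}
\item If $\mu_\infty=0$ and $b=0$, then $(N-N_k^*)/w$ and $Q_{k+1}/w$ both converge to the law on $(0,\infty)$ with density
\begin{align*}
te^{-t}\quad\text{if }k=1,\qquad\qquad e^{-t}\quad\text{if }k\geq2 .
\end{align*}
\item Let $\mu_\infty=0$ and $b>0$. If $k=1$, then
\begin{align*}
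\Big(\frac{Q_1-n\lambda}{\sqrt n}-b,\ \frac{Q_2}{\sqrt n}\Big)\Rightarrow\big(Y_1^{(b)},Y_2^{(b)}\big),
\end{align*}
and so $(N-N_1^*)/\ell\Rightarrow b+Y_1^{(b)}+Y_2^{(b)}$. If $k\geq2$, then $(N-N_k^*)/\ell$ converges to the law on $\R$ with density proportional to
\begin{align*}
e^{-t^2/2}\,1(t\leq b)+e^{b^2/2-bt}\,1(t>b).
\end{align*}
\end{enumerate}
\end{theorem}

The last density is the stationary limit that Halfin and Whitt \cite{HW} found for the $M/M/n$ queue. Both theorems apply along subsequences, and part (b) of the next lemma shows that no sequence $d(n)$ escapes them. The lemma is proved in Section~\ref{app:param}. Set
\begin{align*}
u_i=d^{i-1}\pi_i,\qquad \rho_i=\lambda d\pi_i^{d-1}=u_{i+1}/u_i .
\end{align*}

\begin{lemma}\label{lem:param}
\begin{enumerate}[(a)]
\item We have $\pi_k\geq e^{-4}$, $\pi_{k+1}\leq e^{-1}$, and $\rho_i\leq de^{1-d}\leq2/e$ for $i>k$. Moreover,
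\begin{align*}
v\asymp d^{k-1}+d^k\pi_{k+1},\qquad \sigma^2\asymp nv\asymp\ell^2+\mu d^{2k},\qquad \frac1{5\varepsilon}\leq w\leq\frac{2\log n}{\varepsilon}.
\end{align*}
\item Every subsequence has a further subsequence that satisfies the hypotheses of Theorem~\ref{thm:gauss} or those of Theorem~\ref{thm:nongauss}.
\item In Theorem~\ref{thm:nongauss}, $\mu_\infty>0$ implies $b=0$.
\end{enumerate}
\end{lemma}

We record two consequences, proved in Section~\ref{app:cor}. The first describes what happens when the condition of \cite{BFL} fails.

\begin{corollary}\label{cor:poly}
If $d=n^{o(1)}$, or if $d\sim n^\gamma$ with $\alpha/\gamma$ a positive integer, then the limit is Gaussian. Suppose instead that $d\sim n^\gamma$, with $\gamma>0$ and $\alpha/\gamma$ not an integer. Then $k=\lceil\alpha/\gamma\rceil$, and there are three cases.
\begin{enumerate}[(a)]
\item If $2\alpha<1+\gamma(k-1)$, the limit is Gaussian.
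\item If $2\alpha=1+\gamma(k-1)$, Theorem~\ref{thm:nongauss}(iii) applies with $b=\beta$.
\item If $2\alpha>1+\gamma(k-1)$, then $\varepsilon(N-kn)$ and $\varepsilon Q_{k+1}$ have the limit in Theorem~\ref{thm:nongauss}(ii). The longest queue has length $k+1$ with probability tending to one.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:hw}
Let $\alpha=1/2$. The mean steady-state wait is $O(n^{-1/2})$ if and only if
\begin{align}
\liminf_{n\to\infty}\frac{d}{\sqrt n\log n}>\frac1{2\beta}. \label{eq:threshold}
\end{align}
If $d/(\sqrt n\log n)\to a\in(1/(2\beta),\infty]$, then Theorem~\ref{thm:nongauss}(iii) applies with $k=1$ and $b=\beta-1/(2a)$.
\end{corollary}

\section{Proving tightness}\label{sec:tight}
We begin with three general properties of the chain, proved in Section~\ref{app:basic}. States are ordered coordinatewise.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(a)]
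\item The chain is positive recurrent, $N$ has all moments, and $\E Gf(Q)=0$ whenever $|f|$ is bounded by a polynomial in $N$.
\item (Association.) If $f_1,f_2$ are nondecreasing and square integrable, then $\Cov(f_1(Q),f_2(Q))\geq0$.
\item For fixed $n$, $\lambda$ and $j$, the mean $\E T_j$ is nonincreasing in $d$.
\end{enumerate}
\end{lemma}

Recall that $m_j=\E X_j$. The identities $\E GT_j=0$ give $m_1=\lambda$ and $m_{j+1}=\lambda\E X_j^d$. Since $\pi_{j+1}=\lambda\pi_j^d$, Jensen's inequality gives the left half of \eqref{eq:closed} and shows that
\begin{align*}
\Delta_j=n(m_j-\pi_j)\geq0,\qquad \Delta_1=0 .
\end{align*}
Summing the same identities yields
\begin{align}
\E T_{j+1}=\sum_{i\geq j}\E Z_i\leq\E\big[T_jX_j^{d-1}\big]. \label{eq:tail}
\end{align}
Quadratic test functions produce many covariances, and association tells us which of them can be dropped.

\begin{lemma}\label{lem:cov}
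For $1\leq i\leq j$,
\begin{align}
\Cov(Q_i,Q_j)\leq\Cov(Q_i,T_i)\leq ng_i,\qquad \Cov(Q_j,Z_j)\leq3ng_j. \label{eq:cov}
\end{align}
Furthermore, \eqref{eq:closed} holds.
\end{lemma}
\begin{proof}
The first inequality holds because $T_i-Q_j$ is a nondecreasing function of the state. The identity $\E GT_i^2=0$ reads
\begin{align*}
\Cov(T_i,Q_i)=nm_i+\Cov(T_i,Z_{i-1}).
\end{align*}
For $i=1$ the last term vanishes. For $i\geq2$, the function $dQ_{i-1}-Z_{i-1}$ is nondecreasing, so
\begin{align*}
\Cov(T_i,Z_{i-1})\leq d\Cov(T_i,Q_{i-1})\leq d\Cov(T_{i-1},Q_{i-1}).
\end{align*}
Since $g_i=1+dg_{i-1}$, induction gives the second inequality.

Next, $L=Q_1+\cdots+Q_j$ rises at rate $n\lambda-Z_j$ and falls at rate $Q_1-Q_{j+1}$. Thus $\E GL^2=0$ reads
\begin{align*}
\Cov(L,\,Z_j+Q_1-Q_{j+1})=n(\lambda-m_{j+1})\leq n .
\end{align*}
Association gives $\Cov(L,Q_1)\geq0$ and $\Cov(L-Q_j,Z_j)\geq0$. Therefore
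\begin{align*}
\Cov(Q_j,Z_j)\leq n+\sum_{i\leq j}\Cov(Q_i,Q_{j+1})\leq n+n\sum_{i\leq j}g_i\leq3ng_j .
\end{align*}
Finally, by Jensen's inequality,
\begin{align*}
\Big(\frac{m_{j+1}}\lambda\Big)^{1/d}=(\E X_j^d)^{1/d}\leq\frac{\E X_j^{d+1}}{\E X_j^d}=m_j+\frac{\Cov(Q_j,Z_j)}{n^2m_{j+1}},
\end{align*}
which proves the right half of \eqref{eq:closed}.
\end{proof}

\begin{proposition}\label{prop:mean}
\begin{enumerate}[(a)]
\item If $k$ is bounded, then
\begin{align*}
\Delta_j\leq Cd^{j-1}\quad(j\leq k),\qquad \Delta_{k+1}+\E T_{k+2}\leq Cw .
\end{align*}
\item If $k\to\infty$, let $K=\min\{j:\pi_j\leq1/n\}$. Then $d=n^{o(1)}$, $k<K\leq C\log n$, $d^K\leq n^{\alpha+o(1)}$, and
\begin{align*}
\sum_{j\leq K}\Delta_j+\E T_{K+1}\leq n^{\alpha+o(1)} .
\end{align*}
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Put $\xi_j=\log(m_j/\pi_j)\geq 0$, so that $\xi_1=0$. By \eqref{eq:closed} and $g_j\leq2d^{j-1}$,
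\begin{align*}
\xi_{j+1}\leq d\xi_j+\frac{6d^j}{n\,m_jm_{j+1}} .
\end{align*}
For $j\leq k$ we have $m_j\geq\pi_k\geq e^{-4}$. Induction gives $\xi_j\leq Cd^{j-1}/n$, and so $\Delta_j\leq n\xi_j\leq Cd^{j-1}$.

One more step gives $\xi_{k+1}\leq Cd^k/(nm_{k+1})$. In terms of $M=nm_{k+1}/d^k$, this says
\begin{align*}
M-\mu\leq M\log(M/\mu)\leq C .
\end{align*}
If $\mu<1/e$, then either $M\leq\sqrt\mu$ or $\log(M/\mu)\geq\Lambda/2$, and in both cases $M\leq C/\Lambda$. Hence $\Delta_{k+1}=d^k(M-\mu)\leq Cw$ for every value of $\mu$.

It remains to show that $\E T_{k+2}\leq C/\varepsilon$. By Lemma~\ref{lem:basic}(c), we may lower $d$ to $\lceil\varepsilon^{-1/k}\rceil$. This leaves $k$ unchanged, and now $d\geq n^c$ and $d^k\leq C/\varepsilon$. By the bound just proved, $m_{k+1}\leq e^{-1}+C/(n\varepsilon)\leq0.4$.

On $[0,1]$, convexity gives $x^{d-1}\leq\varphi(x)$, where $\varphi(x)=2^{1-d}+2(x-1/2)^+$. By \eqref{eq:cov},
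\begin{align*}
\E\varphi(X_{k+1})\leq2^{1-d}+C\Var(X_{k+1})\leq\frac{C}{n\varepsilon}.
\end{align*}
The function $2x-\varphi(x)$ is nondecreasing, so \eqref{eq:tail}, association and \eqref{eq:cov} give
\begin{align*}
\E T_{k+2}\leq\E T_{k+1}\,\E\varphi(X_{k+1})+2\Cov(T_{k+1},X_{k+1})\leq\frac{C(n+\E T_{k+2})}{n\varepsilon}+2g_{k+1}.
\end{align*}
The claim follows because $n\varepsilon\to\infty$.

(b) The inequality $d^{k-1}<1/\varepsilon$ gives $d=n^{o(1)}$, and $\pi_k\geq e^{-4}$ gives $K>k$. From $\pi_{K-1}>1/n$ we get $d^{K-2}\leq\varepsilon^{-1}\log n$, which bounds $K$ and $d^K$.

Taylor's theorem gives $m_{j+1}\leq\lambda m_j^d+d^2\Var(X_j)/2$. By \eqref{eq:cov}, $\Delta_{j+1}\leq d\Delta_j+d^{j+1}$, so $\Delta_j\leq jd^j$. In particular $nm_K\leq n^{\alpha+o(1)}$ and $m_K\to0$. By \eqref{eq:tail} and \eqref{eq:cov},
\begin{align*}
\E T_{K+1}\leq\E[T_KX_K]\leq m_K(nm_K+\E T_{K+1})+g_K,
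\end{align*}
and the last assertion follows.
\end{proof}

\section{The Lyapunov function}\label{sec:lyap}
\subsection{Constructing $W$.}
Let $D_j=Q_j-n\pi_j$ and $S_j=D_1+\cdots+D_j$, with $S_0=0$. Linearizing the arrival rates gives
\begin{align}
Z_j=n\pi_{j+1}+\rho_jD_j+R_j,\qquad R_j\geq0, \label{eq:linear}
\end{align}
where the sign of $R_j$ comes from convexity. Fix a level $K\geq k$. The linearized fluid model on the first $K$ levels is
\begin{align*}
\frac{d}{dt}\sum_{i=j}^Kx_i(t)=\rho_{j-1}x_{j-1}(t)-x_j(t),\qquad 1\leq j\leq K,\quad x_0=0 .
\end{align*}
The recipe of \cite{Brav} is to integrate the quantity of interest along this flow. Here the integral is explicit:
\begin{align*}
\int_0^\infty\sum_{j=1}^Kx_j(t)\,dt=\sum_{j=1}^Kh_j\sum_{i=j}^Kx_i(0),\qquad h_j=\frac1{u_j}\sum_{i=j}^Ku_i .
\end{align*}
This formula is only motivation. The proof uses the identity behind it, namely $h_j=1+\rho_jh_{j+1}$ with $h_{K+1}=0$. Define
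\begin{align*}
\kappa=\sum_{j=1}^Kh_j,\qquad W=\frac1\kappa\sum_{j=1}^Kh_j\Big(T_j-n\sum_{i=j}^K\pi_i\Big),\qquad v_K=\sum_{i=1}^Kg_i\pi_i=\sum_{j=1}^Kh_j\pi_j .
\end{align*}
By Lemma~\ref{lem:param}(a), $h_j\leq Cv_Kd^{1-j}$ for $j\leq k$ and $h_j\leq C$ for $j>k$. Since $1-\pi_j\leq2\varepsilon d^{j-1}$, we obtain
\begin{align}
0\leq\frac{\kappa}{v_K}-1\leq Ck\varepsilon+C\,\frac{K-k}{v_K}, \label{eq:kappa}
\end{align}
where $k\varepsilon\to0$. Rearranging the definition of $W$ shows that
\begin{align}
W=S_K+T_{K+1}-\Xi,\qquad \Xi=\sum_{i<K}D_i\sum_{j=i+1}^K\frac{h_j}\kappa . \label{eq:W}
\end{align}
The coefficient of $D_i$ in $\Xi$ is at most one, and also at most $C(d^{-i}+(K-k)/v_K)$. By \eqref{eq:cov}, $\|D_i\|_2\leq\sqrt{ng_i}+\Delta_i$. Hence
\begin{align}
\|\Xi\|_2\leq C\sqrt n+C\,\frac{K-k}{v_K}\sqrt{ng_{K-1}}+\sum_{i<K}\Delta_i . \label{eq:Xi}
\end{align}

\begin{lemma}\label{lem:expand}
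If $s>0$ and $\psi,\psi',\psi''$ are bounded and continuous, then
\begin{align*}
\Big|\E\Big[\psi'\Big(\frac Ws\Big)-\frac{sS_K}{n\kappa}\,\psi\Big(\frac Ws\Big)\Big]\Big|\leq\|\psi\|\frac{s}{n\kappa}\sum_{j\leq K}\Delta_j+2\|\psi'\|\Big(1-\frac{v_K}\kappa\Big)+\frac{\|\psi''\|}{s}.
\end{align*}
\end{lemma}
\begin{proof}
We have $GT_j=Z_{j-1}-Q_j$. By \eqref{eq:linear} and the identity for $h_j$,
\begin{align*}
\kappa\,GW=-S_K+R,\qquad R=\sum_{j<K}h_{j+1}R_j\geq0 .
\end{align*}
As $\E GW=0$, it follows that $\E|R|=\E S_K=\sum_{j\leq K}\Delta_j$.

A transition of $Q_i$ changes $W$ by $\pm\omega_i$, where $\omega_i=\kappa^{-1}\sum_{j\leq\min(i,K)}h_j\leq1$. The rate of quadratic variation of $W$ is therefore
\begin{align*}
J=\sum_{i\geq1}\omega_i^2\,(Z_{i-1}-Z_i+Q_i-Q_{i+1})\leq2n .
\end{align*}
By the Cauchy-Schwarz inequality,
\begin{align*}
\frac{\E J}{2n}=\sum_{i\geq1}\omega_i^2(m_i-m_{i+1})\geq\Big(\frac1\kappa\sum_{j\leq K}h_jm_j\Big)^2\geq\Big(\frac{v_K}\kappa\Big)^2 .
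\end{align*}
Thus $\E|1-J/(2n)|\leq2(1-v_K/\kappa)$. If $f'=\psi$, then Taylor's theorem shows that $(s^2/n)\,Gf(W/s)$ differs from
\begin{align*}
\frac{s(R-S_K)}{n\kappa}\,\psi(W/s)+\frac J{2n}\,\psi'(W/s)
\end{align*}
by at most $\|\psi''\|/s$. Taking expectations completes the proof.
\end{proof}

\subsection{Proving Theorem~\ref{thm:gauss}.}
By passing to subsequences, we may assume that $k$ is constant or tends to infinity, and that $v$ converges or tends to infinity.

\textbf{Case 1: $v\to\infty$.} Take $K=k+1$ if $k$ is constant, and take $K$ from Proposition~\ref{prop:mean}(b) otherwise. We claim that
\begin{align}
v_K\sim v,\qquad K-k=o(v),\qquad \sum_{j\leq K}\Delta_j+\E T_{K+1}+\|\Xi\|_2=o(\sigma). \label{eq:claims}
\end{align}
By Lemma~\ref{lem:param}(a), $v-v_K\leq Cu_{K+1}$. If $k$ is constant, then $d\to\infty$, so $u_{K+1}=o(u_K)$. Also $d^{k-1}\leq5w=o(\sigma)$ and $g_{K-1}\leq Cv$. If $k\to\infty$, then $u_{K+1}\leq d^K/n\to0$, $v\geq n^{\alpha-o(1)}$ and $\sigma\geq n^{(1+\alpha)/2-o(1)}$, where $(1+\alpha)/2>\alpha$. In both cases \eqref{eq:claims} follows from Proposition~\ref{prop:mean} and \eqref{eq:Xi}.

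Put $s=\sqrt{n\kappa}$. By \eqref{eq:kappa} and \eqref{eq:claims}, $\kappa\sim v$ and $s\sim\sigma$. By \eqref{eq:W}, $\E|W-S_K|=o(\sigma)$. Lemma~\ref{lem:expand} therefore gives
\begin{align*}
\E\big[\psi'(W/s)-(W/s)\,\psi(W/s)\big]\to0
\end{align*}
whenever $\psi,\psi',\psi''$ are bounded and continuous. Let $\mathcal N$ be standard normal. For every smooth Lipschitz $\phi$, the equation $\psi'(x)-x\psi(x)=\phi(x)-\E\phi(\mathcal N)$ has such a solution \cite[Lemma 2.4]{CGS}. Hence $W/\sigma\Rightarrow\mathcal N$. Since $m_i\geq\pi_i$, we also have $\E|N-N^*-S_K|\leq2\E T_{K+1}=o(\sigma)$, and the theorem follows in this case.

\textbf{Case 2: $v$ converges.} If $k\geq2$, then $v\geq cd^{k-1}\geq c\varepsilon^{-1/2}$, so here $k=1$. Thus $d\to\infty$, $w=o(\sqrt n)$, and $\rho_1$ converges to some $\theta\geq0$ with $v\to1+\theta$. Let
\begin{align*}
H=\frac{1}{\sqrt n}\begin{pmatrix}D_1\\ T_2-n\pi_2\end{pmatrix},\qquad A=\begin{pmatrix}-1-\theta&1\\ \theta&-1\end{pmatrix}.
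\end{align*}
We have $\E H_1^2\leq1$ and $\E(R_1+T_3)=\Delta_2+\E T_3=o(\sqrt n)$. By \eqref{eq:linear}, $GH-AH\to0$ in $L^1$. Since $m_2\to0$, the jump rates of $H_1$ and $H_2$, divided by $n$, converge in $L^1$ to $2$ and $0$. Consequently,
\begin{align}
\E\big[\partial_1^2F(H)+AH\cdot\nabla F(H)\big]\to0 \label{eq:OU}
\end{align}
whenever the derivatives of $F$ of orders one to three are bounded.

The matrix $A$ has determinant one and negative trace. So the operator in \eqref{eq:OU} generates a stable Ornstein-Uhlenbeck semigroup $P_t$. Its invariant law is centered Gaussian, with covariance solving $A\Sigma+\Sigma A^{\top}+\mathrm{diag}(2,0)=0$, that is,
\begin{align*}
\Sigma=\frac1{2+\theta}\begin{pmatrix}2&\theta\\ \theta&\theta^2\end{pmatrix}.
\end{align*}
For $\phi(x)=e^{\mathrm i\zeta\cdot x}$, put $F=\int_0^\infty(P_t\phi-e^{-\zeta\cdot\Sigma\zeta/2})\,dt$. Its derivatives are bounded because $e^{tA}$ decays exponentially. With this $F$, \eqref{eq:OU} says that $\E\phi(H)\to e^{-\zeta\cdot\Sigma\zeta/2}$.

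Finally, $(N-N^*)/\sqrt n=H_1+H_2+o(1)$. Its limiting variance is $(2+2\theta+\theta^2)/(2+\theta)$, which equals $\lim\sigma^2/n$.\qed

\section{The non-Gaussian limits.}\label{sec:nongauss}
Assume the hypotheses of Theorem~\ref{thm:nongauss}, and take $K=k$ in the definition of $W$. When $\mu_\infty>0$ we reset $\Lambda=1$ and $w=d^k$, which changes $w$ by a bounded factor. When $\mu_\infty=0$ we have $\mu=e^{-\Lambda}$ and $\Lambda\to\infty$. In either case $\mu\Lambda\leq C$.

Since $k$ is constant, $d\geq n^c$. Since $\ell\leq Cw$ and $w\leq Cn^\alpha\log n$,
\begin{align*}
\frac\Lambda d=\frac{\ell^2}{nw}\leq\frac{Cw}n\to0,\qquad 1-\pi_k\leq2\varepsilon w\,\frac\Lambda d\to0 .
\end{align*}
Put $\tau=w/(\pi_k\ell^2)$, which tends to zero, and define
\begin{align*}
\eta=-\tau S_k,\qquad \eta_0=-\tau D_k,\qquad y=\frac{Q_{k+1}}w,\qquad z=\frac{Z_k}w .
\end{align*}
The variable $\eta$ measures the excess of vacancies in the first $k$ levels. It rises by $\tau$ at rate $Q_1-Q_{k+1}$ and falls by $\tau$ at rate $n\lambda-Z_k$. The definitions give
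\begin{align}
z=\mu\Lambda\Big(1-\frac{\Lambda\eta_0}d\Big)^d\leq\mu\Lambda e^{-\Lambda\eta_0}. \label{eq:z}
\end{align}
On $\{\eta_0<0\}$ we have $\Lambda|\eta_0|/d\leq1/\pi_k-1\to0$. So, uniformly on this set,
\begin{align}
z\geq\mu\Lambda\exp\big((1-o(1))\Lambda|\eta_0|\big). \label{eq:zlow}
\end{align}
Proposition~\ref{prop:mean}(a) and \eqref{eq:cov} give $\|D_j\|_2\leq C\sqrt{nd^{j-1}}$ for $j\leq k$, and
\begin{align}
\E y=\E z\leq C,\qquad |\E\eta|\leq\frac{Cw}n,\qquad \|\eta\|_2\leq\frac{Cw}\ell,\qquad \E(\eta-\eta_0)^2\leq\frac{Cw}{n\Lambda}. \label{eq:moments}
\end{align}

\subsection{Uniform integrability.}
The following lemma is proved in Section~\ref{app:top}.

\begin{lemma}\label{lem:top}
$\Prob(T_{k+2}>0)\to0$.
\end{lemma}

The positive part of $\eta$ need not be uniformly integrable, because the limit may have a reflecting boundary. The next lemma shows that any loss of mass occurs where $y$ vanishes.

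\begin{lemma}\label{lem:ui}
\begin{enumerate}[(a)]
\item The variables $\eta^-$ are uniformly integrable, and $\E|\eta|\leq C$. If $\mu_\infty=0$, then $\E(\eta+1)^-\to0$.
\item $\lim_{a\to\infty}\limsup_n\E[(\eta-a)^+y]=0$.
\item If $\mu_\infty=0$ and $k\geq2$, then $\E[(\eta-a)^+y]\to0$ for every $a>-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\mu_\infty>0$, then \eqref{eq:zlow} and $\E z\leq C$ give $\E\exp(\eta_0^-/2)\leq C$. If $\mu_\infty=0$, fix $\delta>0$. On $\{\eta_0<-1-\delta\}$, \eqref{eq:zlow} gives $z\geq\Lambda^2(|\eta_0|-1)/2$ for large $n$. Hence $\E(\eta_0+1)^-\leq\delta+C/\Lambda^2$. Together with \eqref{eq:moments}, this proves (a).

For $f=((\eta-a)^+)^2/2$, Taylor's theorem gives
\begin{align*}
Gf\leq\tau(\eta-a)^+(D_1+Z_k-Q_{k+1})+n\tau^2\,1(\eta>a-\tau).
\end{align*}
The variable $(\eta-a)^+$ is a nonincreasing function of the state, and $\E D_1=0$. Thus $\E[(\eta-a)^+D_1]\leq0$ by association. Taking expectations and dividing by $\tau w$, we get
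\begin{align}
\E[(\eta-a)^+y]\leq\E[(\eta-a)^+z]+Cd^{1-k}\,\Prob(\eta>a-\tau). \label{eq:ui1}
\end{align}
Let $\delta>0$ and $a>-1$. On $\{\eta_0>a-\delta\}$ we bound $z$ by \eqref{eq:z}. On the complement, $(\eta-a)^+\leq(\eta-\eta_0)^2/\delta$ and $z\leq n/w$. By (a) and \eqref{eq:moments},
\begin{align}
\E[(\eta-a)^+z]\leq C\mu\Lambda e^{-\Lambda(a-\delta)}+\frac C{\delta\Lambda}. \label{eq:ui2}
\end{align}
Combine \eqref{eq:ui1} and \eqref{eq:ui2}. The choice $\delta=a/2$ proves (b), and the choice $\delta=(a+1)/2$ proves (c).
\end{proof}

\subsection{The slow and the fast equation.}
Let
\begin{align*}
x=\frac{S_k+Q_{k+1}}w=y-\pi_k\frac{\ell^2}{w^2}\,\eta .
\end{align*}
By Lemma~\ref{lem:top}, $x=(N-N_k^*)/w$ with probability tending to one.

\begin{lemma}\label{lem:eqs}
For all $\psi,\chi\in C_c^\infty(\R)$,
\begin{align}
\E\big[\psi'(x)+\eta\,\psi(x)\big]\to0 . \label{eq:slow}
\end{align}
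If $b=0$, then also
\begin{align}
\E\big[\big((z-y)\psi(\eta)+1(k=1)\,\psi'(\eta)\big)\chi(y)\big]\to0 . \label{eq:fast}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:kappa}, $\kappa\sim v_k\sim\pi_kd^{k-1}$. Hence $-wS_k/(n\kappa)=(1+o(1))\eta$. Apply Lemma~\ref{lem:expand} with $s=w$. The first error term is $O(w/n)$ by Proposition~\ref{prop:mean}(a), and the other two also tend to zero. This gives \eqref{eq:slow} with $W/w$ in place of $x$.

By \eqref{eq:W}, $W/w=x+(T_{k+2}-\Xi)/w$. If $k=1$, then $\Xi=0$. If $k\geq2$, then $\|\Xi\|_2\leq C\sum_{i<k}d^{-i}\|D_i\|_2\leq C\sqrt n$, and so
\begin{align*}
\E\big[(1+|\eta|)\,|\Xi|\big]/w\leq C\sqrt n/\ell\to0 .
\end{align*}
Association gives $\E[\eta^+1(T_{k+2}>0)]\leq\E\eta^+\,\Prob(T_{k+2}>0)\to0$. The corresponding term with $\eta^-$ vanishes by uniform integrability. We may therefore replace $W/w$ by $x$, which proves \eqref{eq:slow}.

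Now let $F=\chi(y)\int_{-\infty}^\eta\psi$. The variables $\eta$ and $y$ never jump together, so
\begin{align*}
GF={}&\tau\,\psi(\eta)\chi(y)\,(D_1+Z_k-Q_{k+1})+\frac{\tau^2}2\psi'(\eta)\chi(y)\,(Q_1-Q_{k+1}+n\lambda-Z_k)\\
&+O(n\tau^3)+O(y+z).
\end{align*}
Take expectations and divide by $\tau w$, which tends to infinity when $b=0$. We have $\E|D_1|/w\leq\ell/w\to0$ and $n\tau/w\to1(k=1)$. Also $(Q_1-Q_{k+1}+n\lambda-Z_k)/n\to2$ in $L^1$. This proves \eqref{eq:fast}.
\end{proof}

\subsection{Proving Theorem~\ref{thm:nongauss}.}
The pair $(\eta,y)$ is bounded in $L^1$. Pass to a subsequence on which it converges in distribution to $(\eta_\infty,y_\infty)$. Then $x\Rightarrow x_\infty=y_\infty-b^2\eta_\infty$, and it suffices to identify the limit. By \eqref{eq:slow}, $|\E\psi'(x_\infty)|\leq C\|\psi\|$ with $C$ independent of $\psi$. The distributional derivative of the law of $x_\infty$ is thus a finite measure, so this law has a density $p$. Lemma~\ref{lem:ui} and Fatou's lemma show that
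\begin{align}
\eta_\infty\geq-1\quad\text{if }\mu_\infty=0,\qquad (\eta_\infty+1)\,y_\infty=0\quad\text{if }\mu_\infty=0\text{ and }k\geq2. \label{eq:compl}
\end{align}

Suppose that $b=0$, as in parts (i) and (ii). Then $x_\infty=y_\infty$, and this variable is positive almost surely. Let $\psi$ be supported in $(\delta,\infty)$ with $\delta>0$. If $\psi(x)\neq0$ and $\eta>0$, then $y\geq x>\delta$. By Lemma~\ref{lem:ui}(a) and (b), $\eta\,\psi(x)$ is uniformly integrable. So \eqref{eq:slow} passes to the limit and gives, in the sense of distributions,
\begin{align}
p'(t)=\bar\eta(t)\,p(t)\quad\text{on }(0,\infty),\qquad \bar\eta(t)=\E[\eta_\infty\mid y_\infty=t]. \label{eq:ode}
\end{align}
In each case below $\bar\eta$ has a continuous version on $(0,\infty)$, so \eqref{eq:ode} determines $p$.

\textbf{Part (i).} By \eqref{eq:z} and \eqref{eq:moments}, $(\eta,y,z)\Rightarrow(\eta_\infty,y_\infty,\mu_\infty e^{-\eta_\infty})$. The variables $z\,\psi(\eta)$ are uniformly integrable. Indeed, $z$ is bounded when $\eta$ is in the support of $\psi$ and $|\eta-\eta_0|\leq a$, while
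\begin{align*}
\E\big[z\,1(|\eta-\eta_0|>a)\big]\leq\frac nw\,\Prob(|\eta-\eta_0|>a)\leq\frac C{a^2}.
\end{align*}
Thus \eqref{eq:fast} yields
\begin{align*}
\E\big[\big((\mu_\infty e^{-\eta_\infty}-y_\infty)\psi(\eta_\infty)+1(k=1)\,\psi'(\eta_\infty)\big)\chi(y_\infty)\big]=0 .
\end{align*}
If $k\geq2$, this forces $y_\infty=\mu_\infty e^{-\eta_\infty}$. Then $\bar\eta(t)=\log(\mu_\infty/t)$, and $p(t)$ is proportional to $(e\mu_\infty/t)^t$.

If $k=1$, let $\psi$ range over a countable dense family. For almost every $t$, the conditional law $\nu_t(dr)$ of $\eta_\infty$ given $y_\infty=t$ solves $\nu_t'=(\mu_\infty e^{-r}-t)\nu_t$. It therefore has density proportional to $\exp(-\mu_\infty e^{-r}-tr)$. In other words, $\mu_\infty e^{-\eta_\infty}$ is conditionally Gamma with shape $t$ and scale one. Hence $\bar\eta(t)=\log\mu_\infty-\Gamma'(t)/\Gamma(t)$, and $p(t)$ is proportional to $\mu_\infty^t/\Gamma(t)$.

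\textbf{Part (ii).} If $k\geq2$, then \eqref{eq:compl} gives $\bar\eta=-1$, so $p(t)=e^{-t}$.

Let $k=1$, so that $\eta=\eta_0$. We claim that $\E[z\psi(\eta)\chi(y)]\to0$ whenever $\psi(-1)=0$. Fix $\delta>0$. The set $\{\eta>-1+\delta\}$ contributes $o(1)$ by \eqref{eq:z}. The set $\{|\eta+1|\leq\delta\}$ contributes at most $C\delta$, because $\E z\leq C$.

For the remaining set, choose a nonnegative $\tilde\psi\in C_c^\infty((-\infty,-1))$ that dominates $|\psi|$ on $(-\infty,-1-\delta]$, and a test function $\tilde\chi\geq|\chi|$. By \eqref{eq:fast} and \eqref{eq:compl},
\begin{align*}
\E[z\tilde\psi(\eta)\tilde\chi(y)]=\E\big[(y\tilde\psi(\eta)-\tilde\psi'(\eta))\tilde\chi(y)\big]+o(1)\to0 .
\end{align*}
This proves the claim. It now follows from \eqref{eq:fast} that
\begin{align*}
\E\big[(\psi'(\eta_\infty)-y_\infty\psi(\eta_\infty))\chi(y_\infty)\big]=0\qquad\text{whenever }\psi(-1)=0 .
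\end{align*}
Since $\E|\eta_\infty|<\infty$, smooth truncation allows us to take $\psi(r)=r+1$. This gives $\bar\eta(t)=1/t-1$, so $p(t)=te^{-t}$.

\textbf{Part (iii), $k\geq2$.} Now $\eta$ is bounded in $L^2$ by \eqref{eq:moments}, so \eqref{eq:slow} passes to the limit for every $\psi$. We have $x_\infty-b^2=y_\infty-b^2(\eta_\infty+1)$, and \eqref{eq:compl} then shows that $\eta_\infty=-\min(1,x_\infty/b^2)$. Hence $p'(t)=-\min(1,t/b^2)\,p(t)$ on $\R$. The limit of $(N-N_k^*)/\ell$ is $x_\infty/b$, which has the stated density.

\textbf{Part (iii), $k=1$.} Here neither variable is fast, and we interchange limits as in \cite{Brav}. The finite-time limit is of the kind found in \cite{BBD}. Section~\ref{app:diff} gives the argument for the stationary process and completes the proof.\qed

\section{Conclusion}
For loads $1-\beta n^{-\alpha}$ with $0<\alpha<1$, the stationary customer count of the power-of-$d$ model has a Gaussian limit when $w/\sigma\to0$. All other subsequential limits are listed in Theorem~\ref{thm:nongauss}. The same fluid Lyapunov function gives both the Gaussian limit for $v\to\infty$ and the slow equation \eqref{eq:slow}.

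We have not treated $\alpha\geq1$. Inequality \eqref{eq:closed} still holds there, but the relative error $w/n$ in Section~\ref{sec:nongauss} no longer vanishes. We also give no convergence rates for the non-Gaussian limits, and our proof of association relies on exponential service times.

\appendix
\section{Miscellaneous proofs.}
\subsection{Lemma~\ref{lem:param}.}\label{app:param}
\begin{proof}
For large $n$ we have $n\varepsilon\geq1$ and $\varepsilon\leq\log(1/\lambda)\leq2\varepsilon$. Also $d^{i-1}\leq g_i\leq2d^{i-1}$ and $\varepsilon d^{k-1}<1\leq\varepsilon d^k$. These give the bounds on $\pi_k$, $\pi_{k+1}$ and $\rho_i$. Summing geometric series below level $k$ and above level $k+1$ gives the estimates of $v$ and $\sigma$. Next,
\begin{align}
\log(1/\mu)=g_{k+1}\log(1/\lambda)+\log(d^k/n). \label{eq:logmu}
\end{align}
The right side lies between $\varepsilon d^k-\log n$ and $5\varepsilon d^k$. Thus $\varepsilon d^k/(2\log n)\leq\Lambda\leq5\varepsilon d^k$, which proves (a).

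Suppose that $w/\sigma\geq c$ along a subsequence. By (a), $\mu$ and $\ell/w$ are bounded. Then
\begin{align*}
nd^{k-1}\leq Cw^2\leq C\varepsilon^{-1}d^k\log^2n,
\end{align*}
so $d\geq cn\varepsilon/\log^2n$. Since $d^{k-1}<1/\varepsilon$, $k$ is bounded, and (b) follows by compactness.

If $\mu_\infty>0$ and $b>0$, then $d^k\asymp w\asymp\ell$, so $d^{k+1}\asymp n$. Equation \eqref{eq:logmu} then gives $n^{k/(k+1)-\alpha}\asymp\varepsilon d^k\asymp\log n$, which is impossible. This proves (c).
\end{proof}

\subsection{Corollaries~\ref{cor:poly} and \ref{cor:hw}.}\label{app:cor}
\begin{proof}[Proof of Corollary~\ref{cor:poly}]
In the first two situations $v\geq n^{\alpha-o(1)}$, so $w/\sigma\to0$ by Lemma~\ref{lem:param}(a). Otherwise $\varepsilon d^k$ grows polynomially. Then \eqref{eq:logmu} gives $\Lambda\sim\varepsilon d^k$, so that
\begin{align*}
w\sim1/\varepsilon,\qquad \sigma\asymp\ell,\qquad \ell/w\sim\beta n^{(1+\gamma(k-1))/2-\alpha}.
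\end{align*}
Now apply Theorems~\ref{thm:gauss} and \ref{thm:nongauss}. In case (c), $\varepsilon(kn-N_k^*)\leq C\varepsilon^2\ell^2\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hw}]
By Little's law, the mean wait is $\E T_2/(n\lambda)$. When $k=1$, \eqref{eq:logmu} gives
\begin{align}
\frac{\sqrt n}d\log(1/\mu)=\beta-\frac{\sqrt n}d\log(n/d)+o(1). \label{eq:beff}
\end{align}
Under \eqref{eq:threshold}, $k=1$ and the right side is bounded away from zero. So $\mu\to0$ and $w=O(\sqrt n)$. By Proposition~\ref{prop:mean}(a), $\E T_2\leq\mu\Lambda w+Cw=O(\sqrt n)$. The value of $b$ is also read off from \eqref{eq:beff}.

Conversely, suppose that $d/(\sqrt n\log n)\to a\leq1/(2\beta)$ along a subsequence. If $k\geq2$, then $\E T_2\geq cn$. If $k=1$ and $\mu\to\infty$, then $\E T_2/\sqrt n\geq\mu d/\sqrt n\to\infty$. If $k=1$ and $\mu$ converges, then \eqref{eq:beff} forces $a=1/(2\beta)$ and $\sqrt n/w\to0$. Theorem~\ref{thm:nongauss} and Fatou's lemma then give $\E Q_2\geq cw$. In every case $\E T_2/\sqrt n$ is unbounded.
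\end{proof}

\subsection{Lemma~\ref{lem:basic}.}\label{app:basic}
\begin{proof}
(a) Fix $\vartheta\in(1,1/\lambda)$. Let $F=n+\sum_{i\geq1}(\vartheta^i-\vartheta^{i-1})Q_i$, which is the sum over servers of $\vartheta$ raised to the queue length. Summation by parts and $Z_i\leq\lambda Q_i$ give
\begin{align*}
GF\leq(\vartheta-1)\big(\lambda F-(F-n)/\vartheta\big).
\end{align*}
The Foster-Lyapunov criterion yields positive recurrence and $\E F<\infty$, so $N$ has all moments. The total jump rate is at most $2n$, so $\E Gf=0$ for every integrable $f$.

(b) Harris's theorem \cite{Harris} concerns monotone Markov chains on finite partially ordered sets. It says that if every jump is between comparable states, then an associated initial law remains associated at all times.

Block all arrivals that would create a queue longer than a fixed level. The resulting chain is finite, and each jump changes one coordinate. If two states satisfy $q\leq q'$ and $q_i=q_i'$, then the $i$th coordinate rises at least as fast from $q'$ and falls at least as fast from $q$. The chain is therefore monotone. Started empty, it is associated at every time $t$. Let the blocking level tend to infinity, and then let $t\to\infty$. This proves (b) for bounded functions, and truncation gives the general case.

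(c) This is the comparison of \cite{Turner}, whose proof is short. Drive systems with parameters $d\geq d'$ by the same arrivals, at rate $n\lambda$, and the same potential departures, at rate $n$. Give each event an independent uniform mark $r$. An arrival raises $T_j$ if $r\leq X_{j-1}^d$, and a potential departure lowers $T_j$ if $r\leq X_j$. The primed system follows the same rule with $d'$.

If $T_i\leq T_i'$ for all $i$ and $T_j=T_j'$, then $X_{j-1}\leq X_{j-1}'$ and $X_j\geq X_j'$. Hence no event can destroy the order. Start both systems empty and let $t\to\infty$.
\end{proof}

\subsection{Lemma~\ref{lem:top}.}\label{app:top}
\begin{proof}
Let
\begin{align*}
\Phi=\sum_{i\geq k+2}2^{i-k-2}Q_i,\qquad \Psi=n^{\min(2X_{k+1},1)} .
\end{align*}
For $i\geq k+1$ we have $Z_i\leq Q_iX_{k+1}^{d-1}$. Therefore
\begin{align*}
G\Phi\leq-\Phi/2+(n+2\Phi)X_{k+1}^{d-1},\qquad G\Psi\leq3\Psi\,(Z_k/n)\log n .
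\end{align*}
If $X_{k+1}>1/2$, then $\Psi=n$. Otherwise $X_{k+1}^{d-1}\leq2^{1-d}$. Concavity of the logarithm now gives
\begin{align*}
G\log(\Phi+\Psi)\leq-\frac{\Phi}{2(\Phi+\Psi)}+2\cdot1(X_{k+1}>1/2)+n2^{1-d}+3(Z_k/n)\log n .
\end{align*}
Take expectations, using $\E Z_k=nm_{k+1}$ and $m_{k+1}\log n\leq C(w/n)\log n\to0$. We find that $\E[\Phi/(\Phi+\Psi)]\to0$. Also $\Psi\to1$ in probability. Since $\Phi\geq1$ whenever $T_{k+2}>0$, the lemma follows.
\end{proof}

\subsection{Theorem~\ref{thm:nongauss}(iii) for $k=1$.}\label{app:diff}
\begin{proof}
Here $\sqrt n/w\to b$. Run the stationary chain on a fixed interval $[0,t_0]$, and put
\begin{align*}
Y_1^n=\frac{D_1}{\sqrt n}-b,\qquad Y_2^n=\frac{T_2}{\sqrt n},\qquad U^n(t)=\frac1{\sqrt n}\int_0^tZ_1(s)\,ds .
\end{align*}
There are martingales $M_1^n,M_2^n$, with jumps of size $n^{-1/2}$, such that $Y_1^n=V^n-U^n$ and
\begin{align*}
V^n(t)&=Y_1^n(0)+M_1^n(t)+\int_0^t\big(Y_2^n-Y_1^n-b-T_3/\sqrt n\big)ds,\\
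Y_2^n(t)&=Y_2^n(0)+M_2^n(t)+U^n(t)-\int_0^t\big(Y_2^n-T_3/\sqrt n\big)ds .
\end{align*}
By Proposition~\ref{prop:mean}(a) and \eqref{eq:cov}, the quantities $\E Y_2^n(0)$, $\E Y_1^n(0)^2$ and $\E U^n(t_0)$ are bounded.

Since $m_2\to0$, we have $\langle M_1^n\rangle_t\to2t$ and $\langle M_2^n\rangle_t\to0$ in $L^1$. By the martingale central limit theorem, $M_2^n\Rightarrow0$ and $M_1^n\Rightarrow\sqrt2B$, with $B$ independent of any subsequential limit of $Y^n(0)$.

The equation for $Y_2^n$ shows that $\sup_{t\leq t_0}Y_2^n(t)$ is tight. As $T_3/\sqrt n\leq Y_2^n\,1(T_3>0)$, Lemma~\ref{lem:top} shows that the integrals of $T_3/\sqrt n$ vanish in probability. The integral of $(Y_1^n)^2$ has bounded mean. It follows that $V^n$ is tight, with continuous limit points.

Fix $\delta>0$. We have $\eta=-\tau\sqrt n\,(Y_1^n+b)$ and $\tau\sqrt n\to1/b$. By \eqref{eq:z} and \eqref{eq:zlow}, there are constants $r_n\to\infty$ such that $U^n$ grows at rate at most $1/r_n$ while $Y_1^n\leq-\delta$, and at rate at least $r_n$ while $Y_1^n\geq\delta$. By Lemma~\ref{lem:ui}(a), $\Prob(Y_1^n(0)\geq\delta)\to0$.

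An upcrossing of $[\delta,2\delta]$ by $Y_1^n$ requires times $s\leq t$ with
\begin{align*}
V^n(t)-V^n(s)\geq\delta-n^{-1/2}+r_n(t-s).
\end{align*}
Because the limit points of $V^n$ are continuous, this has vanishing probability. So, with probability tending to one, $Y_1^n\leq2\delta$ on $[0,t_0]$. On this event,
\begin{align*}
-2\delta\ \leq\ U^n(t)-\sup_{s\leq t}V^n(s)^+\ \leq\ \delta+t_0/r_n,\qquad t\leq t_0 .
\end{align*}
The lower bound uses the monotonicity of $U^n$. The upper bound follows by considering the last time before $t$, if any, at which $Y_1^n>-\delta$.

Since $\delta$ is arbitrary, $(Y^n,U^n)$ is tight. Every limit point satisfies \eqref{eq:jsq}, with $U$ the regulator that keeps $Y_1\leq0$. The law of $Y(t)$ does not depend on $t$, so by Theorem~\ref{thm:jsq} it is the law of $(Y_1^{(b)},Y_2^{(b)})$. Finally, $Q_2=T_2$ with probability tending to one.
\end{proof}

\end{document}
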